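\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\pline}{\mathbb{P}^1}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\bun}{\mathcal{E}}
\newcommand{\vb}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\startproof}{\noindent \textbf{Proof. }}
\newcommand{\stopproof}{\hfill$\Box$\medskip}

\title{Saturation for Pieri Products \linebreak in Types $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a minuscule weight of a group of type $E_6$ or $E_7$.
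We prove the saturation conjecture of Kapovich and Millson for all
products $V_\lambda\otimes V_{k\omega}$. Thus the summands that occur
are determined by the inequalities of the eigenvalue problem and
the action of the center. The proof rounds piecewise linear paths.
Denominators equal to two are removed by counting walls. Denominators
equal to three are removed using the loop Grassmannian and a
differential equation without monodromy.

\vspace{3mm}

(Mathematics subject classification numbers: 20G05, 17B10, 14H60)
\end{abstract}

\maketitle

\section{Introduction}

Anderson~\cite{A} expressed each tensor product multiplicity of a
semisimple group as a number of MV-polytopes, and observed that this
gives an algorithm rather than a formula. One would at least like
to say directly when the number is not zero. If all three weights
may be dilated, the answer is a known list of linear
inequalities~\cite{BK}. The saturation conjecture~\cite{KM1} says
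that for simply laced groups no dilation is needed.
It is a theorem in types $A$ and $D$.

We prove it in types $E_6$ and $E_7$ when one of the weights is a
multiple of a minuscule weight, the other two being arbitrary.
These are the exceptional analogues of the products in Pieri's rule.
This falls short of the whole conjecture in type $E$; in particular,
it says nothing about $E_8$.

The result is stated in section~\ref{sec:statement}.
Sections~\ref{sec:paths} and~\ref{sec:examples} translate it into a
question about paths and give examples.
Section~\ref{sec:few} attaches to a path with as few folds as possible
an index, which is at most three.
Index two is treated combinatorially in section~\ref{sec:two}.
The main geometric idea is in section~\ref{sec:geometry}: if a summand
is missing, then certain iterated integrals must vanish
(Theorem~\ref{thm:flow}). In section~\ref{sec:three} we show that they
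do not vanish for a path of index three, which finishes the proof.
The last section describes what is lacking for other weights.

\section{Statement of Results}
\label{sec:statement}

Let $G$ be a simply connected, simply laced, simple complex group of
rank $r$, with roots $\Phi$, root lattice $Q$ and Weyl group $W$.
The inner product is scaled so that $(\alpha,\alpha)=2$ for roots, and
we use it to identify weights with coweights.
A nonzero dominant weight $\omega$ is minuscule if
$(\omega,\alpha)\in\{0,\pm1\}$ for all roots $\alpha$.
In type $E$ these are the highest weights of the two representations
of $E_6$ of dimension $27$ and the representation of $E_7$ of
dimension $56$.

\begin{theorem}
Let $G$ be of type $E_6$ or $E_7$, let $\omega$ be minuscule, and let
$k\geq1$ be an integer. Let $\lambda$ and $\nu$ be dominant weights with
$\lambda+k\omega-\nu\in Q$. The following are equivalent.
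\begin{enumerate}
\item $V_\nu$ occurs in $V_\lambda\otimes V_{k\omega}$.
\item $V_{N\nu}$ occurs in $V_{N\lambda}\otimes V_{Nk\omega}$ for some
$N\geq1$.
\end{enumerate}
\label{thm:main}
\end{theorem}

Condition 2 says that the coadjoint orbit of $\nu$, for the compact form
of $G$, lies in the sum of the orbits of $\lambda$ and $k\omega$.
It is equivalent to the inequalities of Belkale and Kumar~\cite{BK}.
So for these products the inequalities decide whether the set of
MV-polytopes counted in~\cite[Theorem~1]{A} is empty.

The same equivalence, with any dominant weight in place of $k\omega$,
is due to Knutson and Tao~\cite{KT} in type $A$, to Kapovich, Kumar and
Millson~\cite{KKM} for $D_4$, and to Kiers~\cite{Ki} for $D_5$ and $D_6$.
We use these results for Levi subgroups. All of type $D$ is
treated in the recent preprint~\cite{O}; together with it,
Theorem~\ref{thm:main} covers every minuscule weight of every simply
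laced group. For $E_6$ and $E_7$, Kapovich and Millson~\cite{KM2}
proved that $N$ may be taken to be $36$ and $144$ respectively.
Haines, Kapovich and Millson~\cite{H} proved saturation for $E_7$
when \emph{all} the weights are multiples of $\omega$.

Our paths are real versions of the Hecke paths of~\cite{KM2}.
The plan of making the folds a basis, and then counting walls to find
one more fold, is used in type $D$ in~\cite{O}.
Rounding a half-integral vertex along an edge goes back to Veselov and
Chirkov~\cite{VC}. Neither deals with denominator three.

\section{Folded Paths}
\label{sec:paths}

In this section $G$ may have any simply laced type.
Fix $\omega,k,\lambda,\nu$ with $\lambda+k\omega-\nu\in Q$, and put
$\Omega=W\omega$.

\begin{definition}
A path consists of a point $x\in W\lambda$, velocities
$d_0,\ldots,d_m\in\Omega$, and real times
$0=t_0\leq t_1\leq\cdots\leq t_m\leq t_{m+1}=k$, subject to the following
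conditions. Let $\pi$ be the continuous map on $[0,k]$ with $\pi(0)=x$
and velocity $d_j$ on $[t_j,t_{j+1}]$. Then
\begin{enumerate}
\item each difference $\beta_j=d_j-d_{j-1}$ is a root, called a fold;
\item each height $h_j=(\pi(t_j),\beta_j)$ is nonnegative;
\item the endpoint $y=\pi(k)$ lies in $W\nu$.
\end{enumerate}
The path is integral if all the $t_j$ are integers.
\end{definition}

The velocities have equal lengths, so $(d_{j-1},\beta_j)=-1$ and
$d_j=s_{\beta_j}d_{j-1}$. Summing by parts gives
\begin{gather}
\sum_j t_j\beta_j=x+kd_m-y\in Q, \label{eq:sum}\\
h_j=(x,\beta_j)-t_j-\sum_{i<j}(\beta_i,\beta_j)t_i. \label{eq:height}
\end{gather}

\begin{proposition}
There is an integral path if and only if $V_\nu$ occurs in
$V_\lambda\otimes V_{k\omega}$. There is a path if and only if
$V_{N\nu}$ occurs in $V_{N\lambda}\otimes V_{Nk\omega}$ for some $N\geq1$.
\label{prop:paths}
\end{proposition}
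\startproof
For the shape $k\omega$, Littelmann's rule~\cite{L} says that the
multiplicity is the number of sequences
$\delta_1\preceq\cdots\preceq\delta_k$ in $\Omega$ for which all the sums
$\lambda+\delta_1+\cdots+\delta_i$ are dominant and the last is $\nu$.
Here $\preceq$ is the dominance order, which on a minuscule orbit is
generated by adding simple roots within the orbit. So such a sequence
gives an integral path whose folds are simple roots.

Conversely, let $\pi$ be integral, and let $\pi^+(t)$ be the dominant
point of $W\pi(t)$. Since $\omega$ is minuscule, $\pi$ crosses no wall
between consecutive integer times. So $\pi^+$ consists of $k$ steps
$\delta_i\in\Omega$. To see that they increase, it is enough to show for
each fundamental weight $\varpi$ that
$(\pi^+(t),\varpi)=\max_{\chi\in W\varpi}(\pi(t),\chi)$ is convex.
Let $M$ be the set of maximizing $\chi$ at time $t$. The left derivative
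is $\min_M(d,\chi)$ for the incoming velocity $d$, and the right
derivative is $\max_M(d,\chi)$ for the outgoing one. A fold $\beta$ at
time $t$ of positive height has $(\beta,\chi)\geq0$ on $M$; for a fold of
height zero, $s_\beta$ permutes $M$. Thus no fold decreases
$\min_M(d,\chi)$, which proves convexity.

The conditions on the times are rational and linear, so if there is a
path then there is one with rational times. The second statement
follows from the first by rescaling space and time.
\stopproof

So Theorem~\ref{thm:main} says that \emph{if there is a path, then there
is an integral path}.

\section{Examples of Paths}
\label{sec:examples}

\subsection{$\mathit{SL}_n$}
\label{sec:relay}

Let $\Omega=\{e_1,\ldots,e_n\}$, and lift a path to $\real^n$ so that it
starts at an integer point. Think of the coordinates as $n$ runners on a
line. One of them moves at a time, and at a fold the motion passes to a
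runner who is level or ahead. Suppose there are $n-1$ linearly
independent folds, all of positive height. Then each runner moves once.
Numbering them in that order, we have
\begin{equation}
x_1\leq y_1<x_2\leq y_2<\cdots<x_n\leq y_n,
\qquad \sum_i(y_i-x_i)=k. \label{eq:interlace}
\end{equation}
These are interlacing inequalities, as in Pieri's rule. The endpoint
is a weight of $\mathit{SL}_n$ when the $y_i$ have a common fractional
part. The root lattice condition for $\mathit{SL}_n$ makes this
fractional part zero, but the condition for a larger group may not.

\subsection{$E_7$}
\label{sec:example7}

The root system $E_7$ contains $A_5+A_2$, and $\Omega$ contains the
eighteen weights $e_i+e_j'$. Start six runners at $0,1,\ldots,5$ and,
on a second line, three runners at $0,1,2$. This is a weight $x$ of
$E_7$. Let each of the six move for time $1/3$, and each of the three
for time $2/3$. This is a path with $k=2$ and $\lambda=\nu$, and with
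seven linearly independent folds. By equation~\eqref{eq:sum}, its times
cannot be changed without changing the folds or the ends. An integral
path has to be found some other way.

\section{Paths with Few Folds}
\label{sec:few}

Fix $x,y,d_0$ and the list of folds $\beta_1,\ldots,\beta_m$ of a path.
Its \emph{cell} is the polytope of all $(t_1,\ldots,t_m)$ satisfying
equation~\eqref{eq:sum} and
\begin{equation}
0\leq t_j\leq k,\qquad h_j\geq0,\qquad
t_i\leq t_j\ \text{ if }i<j\text{ and }(\beta_i,\beta_j)\neq0,
\label{eq:cell}
\end{equation}
where $h_j$ is defined by~\eqref{eq:height}. Neighbouring orthogonal
folds may be interchanged, so every point of the cell gives a path once
the folds are sorted by time. For each $m$ there are finitely many cells.

\begin{proposition}
If one of the inequalities~\eqref{eq:cell} is an equality at a point of a
cell, then there is a path with $m-1$ folds. The group generated by $1$
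and its times contains all coordinates of that point.
\label{prop:drop}
\end{proposition}
\startproof
Sort the folds. If a time is $0$ or $k$, omit the first or last fold.
If $h_j=0$, apply $s_{\beta_j}$ to everything after the $j$th fold and
omit that fold; equation~\eqref{eq:height} recovers $t_j$.
Otherwise all heights are positive, and two folds that are not orthogonal
have the same time. Taking such a pair as close together in the list as
possible, we may assume they are $\beta_j,\beta_{j+1}$. Then
$(\beta_j,\beta_{j+1})=-1-(d_{j-1},\beta_{j+1})$ is $-1$ or $-2$, and $-2$
is excluded by the heights. Replace the pair by the single fold
$\beta_j+\beta_{j+1}$.
\stopproof

If the folds are linearly dependent, we can move in the cell until some
inequality becomes an equality. So if there is a path, there is one
with at most $r$ folds.

From now on $G$ has type $E_6$ or $E_7$. When treating $E_7$ we
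assume that Theorem~\ref{thm:main} has already been proved for $E_6$.

\begin{proposition}
If the folds of some path span a space of dimension less than $r$, then
there is an integral path.
\label{prop:levi}
\end{proposition}
\startproof
The roots in this span form a proper Levi subsystem $\Phi'$. Its root
lattice is the intersection of $Q$ with the span, so it contains the
vector~\eqref{eq:sum}. Project the path to each simple factor of $\Phi'$.
We get a path for that factor, with minuscule velocities, whose weights
satisfy the root lattice condition. The factor has type $A$, $D_4$,
$D_5$, $D_6$ or $E_6$. By saturation for it and
Proposition~\ref{prop:paths}, it has an integral path. Run these integral
paths simultaneously, keeping the original uniform motion in the
orthogonal complement of $\Phi'$.
\stopproof

Now take a path with $r$ linearly independent folds. Let $Q'$ be the
lattice they generate and let $\Psi=\Phi\cap Q'$. The \emph{index} of the
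path is $[Q:Q']$. By equation~\eqref{eq:sum}, it is a common denominator
for the times. For a set of roots $X$ stable under the reflections of
$\Psi$, let $q(X)$ be the number of $\alpha\in X$ with $(d_j,\alpha)=1$;
this does not depend on $j$. Put $U=\Phi\setminus\Psi$.

\begin{proposition}
If the index is not one, the possibilities are these.
\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline
$\Phi$ & $\Psi$ & index & $(d_j,d_j)$ & $q(\Psi)$ & $q(U)$ \\
\hline
$E_6$ & $A_5+A_1$ & $2$ & $5/6+1/2$ & $6$ & $10$ \\
$E_7$ & $A_7$ & $2$ & $3/2$ & $12$ & $15$ \\
$E_7$ & $D_6+A_1$ & $2$ & $1+1/2$ & $11$ & $16$ \\
$E_7$ & $A_5+A_2$ & $3$ & $5/6+2/3$ & $7$ & $20$ \\
\hline
\end{tabular}
\end{center}
\label{prop:table}
\end{proposition}
\startproof
The other proper subsystems of full rank are $3A_2$ in $E_6$, and
$2A_3+A_1$, $D_4+3A_1$, $7A_1$ in $E_7$~\cite{D}. Every factor of $\Psi$
contains a fold, so $d_j$ projects to a nonzero weight of every factor.
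For those four subsystems this would give $(d_j,d_j)\geq2$, whereas
$(\omega,\omega)$ is $4/3$ or $3/2$. In the cases listed, the lengths
force the projections to be weights of the standard representations, or
of the second exterior power for $A_7$, up to duality. This gives
$q(\Psi)$. Finally, $q(\Phi)$ is $16$ for $E_6$ and $27$ for $E_7$.
\stopproof

\section{Paths of Index Two}
\label{sec:two}

This section proves the following.

\begin{theorem}
If there is a path but no integral path, then there is a path of index
three.
\label{thm:two}
\end{theorem}

Suppose not. By section~\ref{sec:few}, every path has at least $r$ folds,
and some path has exactly $r$. Every path with $r$ folds has index two,
half-integral times, and strict inequalities~\eqref{eq:cell}.
We keep these assumptions throughout the section.

\subsection{Adding a fold}

\begin{proposition}
Only finitely many paths have $r+1$ folds which generate $Q$.
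\label{prop:rigid}
\end{proposition}
\startproof
Otherwise one of their cells is a segment of positive length. Since the
folds generate $Q$, the line through it meets $\ints^{r+1}$. So the
half-integral points of this line form an arithmetic progression in which
every second term is integral. By Proposition~\ref{prop:drop}, both ends
of the segment are half-integral. Hence it contains an integral point,
contrary to assumption.
\stopproof

Fix a path $\pi$ with $r$ folds. For a vector $\delta=\sum n_j\beta_j$
and a small real number $c$, replace each time $t_j$ by $t_j-cn_j$, and
call the result $\pi_{c\delta}$. It satisfies all the conditions for a
path, except that it ends at $y+c\delta$. Each construction below
corrects this endpoint by adding one fold. The new folds generate a
lattice containing $Q'$ and an element of $U$, so they generate $Q$.
As $c$ varies, Proposition~\ref{prop:rigid} is contradicted.
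We use without comment that positive heights stay positive when $c$ is
small.

\begin{proposition}
Let $\delta\in U$, and put $g_c(t)=(\pi_{c\delta}(t),\delta)/c$.
\begin{enumerate}
\item If $(d_0,\delta)=1$ then $(x,\delta)\leq0$. If $(d_r,\delta)=1$ then
$(y,\delta)\geq0$.
\item There are no times $t'<t''$ with $g_c(t')>1>g_c(t'')$ for all small
$c$ of one sign.
\item The set where $(\pi(t),\delta)\neq0$ is an interval, possibly empty.
\end{enumerate}
\label{prop:walls}
\end{proposition}
\startproof
(1)~Suppose $(d_0,\delta)=1$ and $(x,\delta)>0$. Start with velocity
$d_0-\delta$, make the fold $\delta$ at time $c>0$, and then follow
$\pi_{c\delta}-c\delta$. This is a path ending at $y$. The other statement
follows by reversing time.

(2)~Let $t$ be the first time after $t'$ at which $g_c=1$. The incoming
velocity has inner product $-1$ with $\operatorname{sgn}(c)\delta$, so we
may fold by this root at time $t$, with height $|c|$. We have
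$s_\delta(\pi_{c\delta}(t)-c\delta)=\pi_{c\delta}(t)$. So following
$\pi_{c\delta}$ up to time $t$ and $s_\delta(\pi_{c\delta}-c\delta)$
afterwards gives a path ending at $s_\delta y$.

(3)~By part 2, $(\pi(t),\delta)$ does not change sign. Suppose it reaches
zero and later returns to the same side. Each fold changes
$(d_j,\delta)$ by at most one. So at some stage both the position and
the velocity $d_j$ are orthogonal to $\delta$. Apply $s_\delta$ to the
rest of the path. Along this new path with $r$ folds, $\delta$ changes
sign. The new folds together with $\delta$ generate $Q$, so $\delta$ is
not in their lattice. This contradicts part 2 for the new path.
\stopproof

\subsection{Counting walls}

For $X=\Psi$ or $U$, let $\tau(X)$ be the number of pairs $\pm\alpha$ in
$X$ orthogonal to $x$, plus the number orthogonal to $y$.

\begin{proposition}
$\tau(\Psi)\leq q(\Psi)-r$ and $\tau(U)=q(U)$.
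\label{prop:count}
\end{proposition}
\startproof
We add up the jumps in the derivative of
\[
f(t)=\tfrac12\sum_{\alpha\in X}|(\pi(t),\alpha)|.
\]
Fix a time $0<t<k$, with incoming velocity $d$, and call
$(\pi(t),\alpha)$ the height of $\alpha$. The folds at time $t$ are
pairwise orthogonal and have positive heights. So $d$ plus the sum of any
subset of them lies in $\Omega$. It follows that every root is orthogonal
to all but at most two of them. Up to sign, the roots fall into groups of
four kinds, each contained in $\Psi$ or in $U$.

\begin{itemize}
\item[(a)] A root orthogonal to all folds at time $t$. It contributes $2$
to the jump if it changes sign at $t$, and $0$ otherwise.

\item[(b)] A fold at time $t$. It contributes $2$.

\item[(c)] A pair $\alpha,\alpha'$ whose sum is a fold $\beta$, orthogonal
to the other folds at time $t$. Here $(d,\alpha)=-1$ and $(d,\alpha')=0$,
and these slopes become $0$ and $1$. The pair contributes $2$ if both
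heights are nonnegative, and $0$ otherwise.

\item[(d)] A quadruple $\alpha,\alpha^*,\beta-\alpha,\beta-\alpha^*$,
where $\alpha+\alpha^*=\beta+\beta'$ for two folds $\beta,\beta'$,
orthogonal to the other folds at time $t$. The slopes of $\alpha$ and
$\alpha^*$ go from $-1$ to $1$. The other two roots have slope $0$ on both
sides. The quadruple contributes $4$ if $\alpha$ and $\alpha^*$ both have
nonnegative height, and $0$ otherwise.
\end{itemize}

For a root $\delta=\sum n_j\beta_j$ put
$w_t(\delta)=\sum_{t_j=t}n_j(\beta_j,\delta)$, so that
$\sum_tw_t(\delta)=2$. Take a quadruple that contributes $4$, and let
$n,n'$ be the coefficients of $\beta,\beta'$ in $\alpha$. Replacing the
folds $\beta,\beta'$ by $\alpha,\alpha^*$ gives another path with $r$
folds. It too has index two, so the determinant $n-n'$ of this change of
basis is $\pm1$. Interchanging $\alpha$ and $\alpha^*$ if necessary, we
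have $n'=n+1$. Then
\[
w_t(\beta-\alpha)=2,\qquad w_t(\beta-\alpha^*)=0.
\]
We say that $\pm(\beta-\alpha)$ \emph{owns} the quadruple.

Suppose $(\pi,\delta)$ vanishes near $t$. Either $\delta$ is of kind (a),
or it lies in a quadruple in which $\alpha,\alpha^*$ have the same heights
as the two folds. So $w_t(\delta)$ is $2$ if $\delta$ owns a quadruple at
time $t$, and $0$ otherwise. In particular, a root that vanishes on the
whole path owns exactly one quadruple.

Let $e$ be the number of pairs $\pm\delta$ in $X$ that vanish on the whole
path. Among the other pairs, let $e_0$ vanish on an initial interval, and
let $a_0$ vanish at time $0$ with nonzero slope. Define $e_1,a_1$ in the
same way at time $k$. Then $\tau(X)=a_0+a_1+e_0+e_1+2e$, and
\begin{equation}
f'(k)-f'(0)\leq(q(X)-2a_1)+(q(X)-2a_0). \label{eq:upper}
\end{equation}
When a root counted by $e_0$ first leaves its wall, it is the $\alpha'$ of
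a pair contributing $2$. When a root counted by $e_1$ last reaches its
wall, it is the $\alpha$ of such a pair. The two roots of a pair cannot
both have height zero. Therefore
\begin{equation}
f'(k)-f'(0)\geq2\,\#\{j\mid\beta_j\in X\}+2e_0+2e_1+4e. \label{eq:lower}
\end{equation}
For $X=\Psi$ this proves the first statement.

For $X=U$, equality holds in~\eqref{eq:upper} by
Proposition~\ref{prop:walls}(1). We must show that it holds
in~\eqref{eq:lower}. By Proposition~\ref{prop:walls}(3), kind (a)
contributes nothing, and any pair with a height equal to zero has been
counted. Suppose both heights in a pair are positive. In $\pi_{-c\alpha}$,
with $c>0$, replace the fold $\beta$, at time $s$ say, by the fold
$\alpha$ at time $s-c$ and the fold $\alpha'$ at time $s$. This is a path
ending at $y$, contradicting Proposition~\ref{prop:rigid}.

It remains to show that the owner $\delta=\beta-\alpha$ of a quadruple
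vanishes on the whole path. First suppose its height is not zero. Since
$n'=n+1$, the folds $\beta,\beta'$ of $\pi_{-c(\alpha+\beta)}$ still have a
common time $s$. Replace them by three folds at times $s-2c$, $s-c$, $s$:
by $\alpha,\delta,\beta'$ if $\delta$ has positive height, and by
$\beta,-\delta,\alpha^*$ if it has negative height. (The heights of
$\alpha,\alpha^*$ are positive by Proposition~\ref{prop:walls}(3).)
This adds $c(\alpha+\beta)$ to the endpoint, and gives the same
contradiction.

So $(\pi,\delta)$ vanishes near $t$, and hence on $[0,t]$ or on $[t,k]$.
If $s$ is not the time of a fold, then for small $c$
\[
g_c(s)=(\pi(s),\delta)/c+\sum_{s'<s}w_{s'}(\delta).
\]
In the first case $g_c\geq2$ just after $t$, and in the second
$g_c\leq0$ just before $t$. If $(\pi,\delta)$ were nonzero anywhere, one
choice of the sign of $c$ would contradict
Proposition~\ref{prop:walls}(2).
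\stopproof

\noindent
{\bf Proof of Theorem~\ref{thm:two}. }
The roots orthogonal to $x$, and those orthogonal to $y$, form two Levi
subsystems. Call a root even if it is in $\Psi$ and odd otherwise; this
parity is a homomorphism $Q\to\ints/2$. We count roots up to sign. By
Propositions~\ref{prop:table} and~\ref{prop:count}, the two subsystems
together have at most five even roots.

The even roots of a $D_5$ form a subsystem $D_5$, $D_4$, $A_4$ or
$A_3+2A_1$, so there are at least eight. The even roots of a $D_4$ form a
subsystem $D_4$, $A_3$ or $4A_1$, so there are at least four. Hence all
factors of our two subsystems have type $A$, except that one of the two
may be $D_4$ or $D_4+A_1$. In that exceptional subsystem, the odd roots
outnumber the even ones by at most $5$.

In a factor $A_n$ the excess is $ab-\binom a2-\binom b2$ for some
$a+b=n+1$, and this is at most $\lceil n/2\rceil$. So in a Levi subsystem
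of type $A$ the excess is at most the largest number of pairwise
nonadjacent nodes in the Dynkin diagram of $\Phi$, which is at most $4$.
Altogether,
\[
q(U)=\tau(U)\leq\tau(\Psi)+9\leq q(\Psi)-r+9.
\]
The three rows of index two in Proposition~\ref{prop:table} give
$10\leq9$, $15\leq14$ and $16\leq13$. Each is a contradiction.
\stopproof

\section{Geometry of a Missing Summand}
\label{sec:geometry}

Now let $G$ have type $E_7$, with Lie algebra $\lieg$ and adjoint group
$\bar G$. Choose $\mu_1\in W\lambda$, $\mu_2\in kW\omega$ and
$\mu_3\in-W\nu$, viewed as cocharacters of $\bar G$. Their sum is in $Q$.

\subsection{Bundles on the line}

Let $z_1,z_2,z_3$ be the points $0,1,\infty$ of $\pline$, and write $u$
for the local coordinate $z$, $z-1$ or $1/z$. For
$g=(g_1,g_2,g_3)\in G^3$, let $\bun_g$ be the trivial $\bar G$-bundle
modified at each $z_i$ by the point $g_iu^{\mu_i}$ of the loop
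Grassmannian. Thus sections of $\ad\bun_g$ are $\lieg$-valued functions,
regular away from the $z_i$, whose expansions at $z_i$ lie in
\[
\Lambda_i=\Ad(g_iu^{\mu_i})\,\lieg[[u]].
\]
The bundle depends only on the image of $g$ in the product $\mathcal F$ of
the three flag varieties $G\cdot u^{\mu_i}$, the cores of three strata.

By Grothendieck's theorem~\cite{G}, each $\bun_g$ is induced from a
cocharacter $\eta$, unique up to $W$, and here $\eta\in Q$. Its adjoint
bundle is $\OO^7\oplus\bigoplus_\alpha\OO((\alpha,\eta))$.
We say it has \emph{root type} if $\eta$ is a root. The dimension of
$H^1(\ad\bun)$ is $0$ for the trivial bundle, $1$ for root type, and
greater otherwise. So in the smooth stack of all bundles with
$\eta\in Q$, the nontrivial ones form a prime divisor $\Theta$. The bundle
of root type is an open smooth point of $\Theta$, with normal space
$H^1(\ad\bun)$.

The next proposition adapts a construction of invariants used by
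Belkale~\cite{B} for $\mathit{GL}_n$. The multiplicity in its proof is the
Dynkin index, as in~\cite{KNR}.

\begin{proposition}
If some $\bun_g$ is trivial, then $V_\nu$ occurs in
$V_\lambda\otimes V_{k\omega}$.
\label{prop:theta}
\end{proposition}
\startproof
The inverse determinant of the cohomology of $\ad\bun\otimes\OO(-1)$ has a
canonical section, vanishing exactly on $\Theta$. At the bundle induced
from a root $\eta$, the cocharacter $\eta$ acts on a transversal line with
weight $\pm2$, and on the determinant with weight
$\pm\sum_\alpha(\alpha,\eta)^2=\pm72$. So the divisor of the section is
$36\Theta$.

By hypothesis, $\Theta$ pulls back to an effective $G$-invariant divisor
$D$ on $\mathcal F$. The determinant pulls back to the product of the
relative determinants of the lattices $\Lambda_i$. Up to a common sign,
these are the homogeneous line bundles with characters
$\sum_\alpha(\alpha,\mu_i)\alpha=36\mu_i$. The Picard group of
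$\mathcal F$ has no torsion. So by the Borel--Weil theorem,
$H^0(\OO(D))$ is $V_\lambda\otimes V_{k\omega}\otimes V_\nu^*$ or its dual.
The equation of $D$ is a nonzero invariant in it.
\stopproof

\subsection{Iterated integrals}

If $\bun_g$ has root type, then $H^0(\ad\bun_g\otimes K)$ is a line, where
$K$ is the canonical bundle. It comes from the subbundle $\OO(2)$. We view
a generator $\phi_g$ as a rational $\lieg$-valued one-form.

\begin{theorem}
Suppose $V_\nu$ does not occur in $V_\lambda\otimes V_{k\omega}$, and
$\bun_g$ has root type. Fix $z_0\neq0,1,\infty$. Let
$Y=\sum_{n\geq0}s^nY_n(z)$ be the solution near $z_0$ of
\begin{equation}
dY=s\,Y\ad\phi_g,\qquad Y(z_0)=1. \label{eq:ode}
\end{equation}
Then $Y_n=0$ for all sufficiently large $n$.
\label{thm:flow}
\end{theorem}
\startproof
By Proposition~\ref{prop:theta}, no bundle in the family is trivial. So
all bundles in a neighbourhood of $g$ have root type, and there the
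Kodaira--Spencer map $\lieg^3\to H^1(\ad\bun)$ is zero. This map sends
$(c_1,c_2,c_3)$ to the class with principal parts $c_i\bmod\Lambda_i$.
Its Serre pairing with $\phi$ is
$\sum_i(c_i,\operatorname{Res}_{z_i}\phi)$. Hence $\phi$ has no residues.

Choose $\phi$ holomorphically on this neighbourhood, and write
$\phi=d\psi$ with $\psi$ rational and $\psi(z_0)=0$. Let $c_i$ be the
constant term of $\psi$ at $z_i$. The lattice $\Lambda_i$ is a sum of
spaces $u^n\lieg_n[[u]]$, where the $\lieg_n$ are the eigenspaces of
$\Ad(g_i)\mu_i$. Integrating term by term shows that
\begin{equation}
\psi-c_i\in\Lambda_i. \label{eq:primitive}
\end{equation}

Let $g(t)$, for $t$ in a small disc, be the integral curve through $g$ of
the vector field $\dot g_i=c_ig_i$. For $z\neq z_i$, define
$Z(z,t)\in\bar G$ by
\[
\dot ZZ^{-1}=\psi_{g(t)}(z),\qquad Z(z,0)=1.
\]
This is a single-valued holomorphic function of $z$, and $Z(z_0,t)=1$.
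Near $z_i$, put $R=u^{-\mu_i}g_i(t)^{-1}Z\,g_i(0)u^{\mu_i}$. Then
\[
\dot RR^{-1}=\Ad(g_i(t)u^{\mu_i})^{-1}(\psi-c_i),
\]
which is regular at $u=0$ by~\eqref{eq:primitive}. So $R$ is holomorphic
and invertible there. This has two consequences. First, $Z$ is an
isomorphism from $\bun_g$ to $\bun_{g(t)}$. Second, its entries in the
adjoint representation are rational functions of $z$, with poles only at
the $z_i$, of order at most a constant $C$.

Now
\[
\frac{\partial}{\partial t}(Z^{-1}dZ)=\Ad(Z^{-1})\,\phi_{g(t)}.
\]
The right side is a section of $\ad\bun_g\otimes K$, so it is a multiple
of $\phi_g$. Hence $Z^{-1}dZ=s(t)\phi_g$ with $s(0)=0$ and $s'(0)=1$.
Thus $\Ad Z$ solves~\eqref{eq:ode}, and all small values of $s$ arise.
So the entries of $Y$, and therefore those of each $Y_n$, lie in the
finite dimensional space of rational functions with poles of order at
most $C$ at the $z_i$. But $Y_n$ is an $n$-fold iterated integral from
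$z_0$, so it vanishes there to order at least $n$. It is zero if $n>3C$.
\stopproof

\section{Paths of Index Three and Proof of Theorem 1}
\label{sec:three}

We use a path of index three to write down a bundle of root type. The
construction for each of its two factors is a form of the classical
Hermite--Pad\'e approximation of powers of $z$.

\begin{proposition}
Let $a_1\leq b_1<a_2\leq b_2<\cdots<a_n\leq b_n$ be integers, and suppose
that $m=\sum_i(b_i-a_i+1)-k$ satisfies $1\leq m\leq n$. Let $\vb$ be the
vector bundle on $\pline$ whose local sections are the vectors
$(p_1,\ldots,p_n)$ of functions, regular away from $0$ and $\infty$, with
\[
\operatorname{ord}_0p_i\geq a_i,\qquad
\operatorname{ord}_\infty p_i\geq-b_i,\qquad
\operatorname{ord}_1(p_1+\cdots+p_n)\geq k.
\]
Then $\vb\cong\OO^m\oplus\OO(-1)^{n-m}$. There is a section $v(z)$ with
linearly independent coordinates such that, for generic $z$, the fiber of
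$\OO^m$ is spanned by $v,v',\ldots,v^{(m-1)}$.
\label{prop:pade}
\end{proposition}
\startproof
By the Vandermonde determinant, a nonzero combination of $M$ distinct
monomials vanishes at $z=1$ to order less than $M$, and the order $M-1$ is
attained. The intervals $[a_i,b_i]$ are disjoint. So summing coordinates
identifies $H^0(\vb)$ with the combinations of $k+m$ given monomials that
vanish to order at least $k$ at $1$. This space has dimension
$m=\chi(\vb)$, so $H^1(\vb)=0$. Lowering each $b_i$ by one leaves at most
$k$ monomials, so $H^0(\vb(-1))=0$. This gives the splitting.

Let $v$ be the section whose sum vanishes to order $k+m-1$. Every monomial
must occur in this sum. So the coordinates of $v$ are nonzero and have
disjoint supports. The sections $(z\,d/dz)^jv$ for $0\leq j<m$ have sums
vanishing to the distinct orders $k+m-1-j$. They are therefore a basis of
$H^0(\vb)$, which generates $\OO^m$.
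\stopproof

\begin{theorem}
If there is a path of index three, then $V_\nu$ occurs in
$V_\lambda\otimes V_{k\omega}$.
\label{thm:three}
\end{theorem}
\startproof
Suppose not. Then there is no integral path, so by
Propositions~\ref{prop:drop} and~\ref{prop:levi} the given path has
positive heights. By Proposition~\ref{prop:table}, $\Psi=A_5+A_2$, and the
projection to each factor is a path as in section~\ref{sec:relay}, with
$n=6$ or $3$. Take $(\mu_1,\mu_2,\mu_3)=(x,kd_0,-y)$.

For each factor, put $a_i=x_i$ and $b_i=\lfloor y_i\rfloor$
in~\eqref{eq:interlace}, and let $\epsilon$ be the common fractional part
of the $y_i$. Proposition~\ref{prop:pade} applies, with $m=n(1-\epsilon)$.
Denote the two values of $m$ by $m_6,m_3$, and the two sections by
$v_6,v_3$. The bundle $\vb$ is the trivial bundle modified at
$0,1,\infty$ by $u^a$, by a conjugate of $u^{ke_1}$, and by $u^{-b}$.
So for suitable $g_i$ in the image of $\mathit{SL}_6\times\mathit{SL}_3$,
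the bundle $\bun_g$ reduces to the subgroup of $\bar G$ with roots $\Psi$,
and its two associated projective bundles are those of
Proposition~\ref{prop:pade}. Hence it is induced from
\[
\delta=(e_1+\cdots+e_{m_6})+(e_1'+\cdots+e_{m_3}').
\]

We claim that $\delta$ is a root. In each factor
$m\equiv\sum b_i-\sum a_i-k \pmod n$, so $\delta$ is congruent modulo $Q'$
to the negative of the vector~\eqref{eq:sum}. That vector is in $Q$, and it
is not in $Q'$ because the path is not integral. Both nonzero classes of
$Q/Q'$ contain roots. Being minuscule or zero on each factor, $\delta$ is a
shortest vector in its class, which proves the claim. Since
$(\delta,\delta)=2$, we have $m_6\in\{2,4\}$ and $m_3\in\{1,2\}$.

So $\bun_g$ has root type. The root spaces in the class of $\delta$ form
the representation $\bigwedge^{m_6}\cplx^6\otimes\bigwedge^{m_3}\cplx^3$.
The subbundle $\OO(2)$ of $\ad\bun_g$ is the line in this representation
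determined by the subbundles $\OO^{m_6}$ and $\OO^{m_3}$. Therefore
$\phi_g$ is a nonzero scalar rational one-form times
\[
\bigl(v_6\wedge v_6'\wedge\cdots\wedge v_6^{(m_6-1)}\bigr)\otimes
\bigl(v_3\wedge\cdots\wedge v_3^{(m_3-1)}\bigr).
\]

Choose $z_0\neq0,1,\infty$ where this scalar form is regular and nonzero,
and where the Wronskians of $v_6$ and $v_3$ are nonzero. In each factor use
the basis $e_i=v^{(i-1)}(z_0)$. Let $F\in\lieg$ be the sum, over the two
factors, of the operators $e_i\mapsto e_{i+1}$, and let $E\in\lieg$ be the
highest weight vector of the representation above. Put
$z=z_0+\varepsilon w$ and apply the matrix
$\operatorname{diag}(1,\varepsilon^{-1},\ldots,\varepsilon^{1-n})$ to $v$.
By Taylor's formula, the result tends to $\exp(wF)e_1$ as
$\varepsilon\to0$. So after conjugation by a constant element of $G$ and
multiplication by a constant, both depending on $\varepsilon$, the form
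$\phi_g$ tends to
\[
\phi_0=\Ad(\exp wF)E\,dw,
\]
uniformly on compact sets. These operations preserve the vanishing of each
$Y_n$. By Theorem~\ref{thm:flow}, the solution of~\eqref{eq:ode} for
$\phi_0$ is a polynomial in $s$. That solution is
\[
\exp\bigl(w\ad(F+sE)\bigr)\exp(-w\ad F).
\]
Hence $\tr\exp\ad(F+sE)$ is a polynomial in $s$.

The half-sum of the positive roots of $\Psi$ acts on $F$ with weight $-1$
and on $E$ with weight $4+1=5$. So $F+\sigma^6E$ is conjugate to
$\sigma(F+E)$ for $\sigma\neq0$. It follows that $\tr(\ad(F+E))^j=0$ for all
large $j$, so $F+E$ is nilpotent. On the other hand, $\delta$ and the seven
negative simple roots of $\Psi$ form the extended Dynkin diagram of $E_7$.
Kostant~\cite{Ko} proved that a sum of nonzero root vectors for the simple
roots and the lowest root is regular semisimple. This applies to $F+E$, a
contradiction.
\stopproof

\noindent
{\bf Proof of Theorem~\ref{thm:main}. }
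Condition 1 is the case $N=1$ of condition 2. Suppose condition 2 holds
and condition 1 fails. By Proposition~\ref{prop:paths}, there is a path but
no integral path. By Theorem~\ref{thm:two}, there is a path of index three.
In type $E_6$ this contradicts Proposition~\ref{prop:table}. With that case
proved, the argument applies to $E_7$, where it contradicts
Theorem~\ref{thm:three}.
\stopproof

\subsection*{Remark}
For the path of section~\ref{sec:example7}, the coordinates of $v_6$ and
$v_3$ are the terms in the expansions of $(1-z)^5$ and $(1-z)^2$, and
$(m_6,m_3)=(4,1)$.

\section{Other Weights}

Section~\ref{sec:geometry} never used that $\omega$ is minuscule. So for any
three weights of $E_7$ with sum in $Q$, a single bundle $\bun_g$ of root
type with infinitely many nonzero $Y_n$ proves that there is an invariant.

Two things are missing in general. The first is a supply of such bundles.
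For other weights the projections of a path are more complicated than
those of section~\ref{sec:relay}, and we have no replacement for the curve
of Proposition~\ref{prop:pade}. The second is the count that ends
section~\ref{sec:two}. For $A_7$ it succeeded by a margin of one, and for
three arbitrary singular weights a count of this kind does not seem to be
enough. We have not overcome either difficulty.

\end{document}
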